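# A short proof of the connected sum formula for the families Seiberg–Witten invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tomlin proved a general connected sum formula for the families Seiberg–Witten invariant by combining equivariant localisation with a gluing theorem for Bauer–Furuta classes. We prove the formula without using either. The localisation is replaced by the Thom isomorphism over the moduli space of one summand. The gluing theorem is replaced by a cobordism, controlled by one integral estimate.

## 1. Introduction

The first connected sum formulae in families Seiberg–Witten theory were the blow-up formula of Liu [9] and the gluing formula of Baraglia–Konno [4]. Each restricts one of the summands. Tomlin [13] removed these restrictions, and our purpose is to give a direct proof of his theorem.

A *spin$^c$ family* is a smooth bundle $E\to B$ of closed oriented 4-manifolds over a compact manifold, with a spin$^c$ structure on its vertical tangent bundle. Its monopole map $\mu$ is defined over the Jacobian bundle $\mathcal J\to B$. It has a degree $\deg_{S^1}(\mu)$ in $H^*_{S^1}(\mathcal J)=H^*(\mathcal J)[x]$, and each chamber $\phi$ gives invariants
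$$SW^{\mu,\phi}:H^*(\mathcal J)[x]\to H^*(\mathcal J),\qquad SW^{\mu,\phi}_m=SW^{\mu,\phi}(x^m).$$
Section 2 recalls the definitions. Coefficients are integral, twisted by orientation systems where necessary.

**Theorem 1.1** (Connected sum formula [13, Theorem 1.2]). *Let $E_1,E_2\to B$ be spin$^c$ families with sections $i_1,i_2$. Form $E=E_1\#_BE_2$ using an orientation reversing isomorphism of the normal bundles that matches the spin$^c$ structures along the sections. Regard the monopole maps $\mu_1,\mu_2,\mu$ as maps over $\mathcal J=\mathcal J_1\times_B\mathcal J_2$. If $\phi_2$ is a chamber for $\mu_2$ and $\phi=(0,\phi_2)$, then for every $m\ge0$,*
$$SW^{\mu,\phi}_m=SW^{\mu_2,\phi_2}\big(x^m\deg_{S^1}(\mu_1)\big).$$

Tomlin's proof has two parts, and we simplify both.

The first part computes the invariant of the product $\mu_1\times\mu_2$. In [13, §§3–5] this is done by introducing a second circle action, localising on a projective bundle and calculating with refined Thom classes and Segre classes. That method appears earlier in work of Baraglia [2, §4]; see also [3, §8]. In Section 3 we instead solve the equation for $\mu_2$ first. What remains is a map of vector bundles over the moduli space of $\mu_2$, and its zeros are counted by the definition of the degree. Solving in stages is familiar from obstruction bundle arguments, and as the associativity property of virtual classes [8], [11, §3.1].

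The second part compares $\mu$ with $\mu_1\times\mu_2$. For this, [13] quotes the companion paper [12], which extends Bauer's gluing theorem [6] to families. Section 4 proves the comparison we need, including the matching of chambers, and a reader who grants it can skip that section. The plan of the deformation is Bauer's: cut off the quadratic terms, rotate the necks, and show that no solution crosses a fixed threshold. His estimates use weighted Sobolev spaces, maximum principles and exponential decay. We put the same slowly varying cutoff in both quadratic terms, after which it suffices to integrate the Weitzenböck formula.

## 2. Families Seiberg–Witten invariants

This section contains only standard material. We work over a closed manifold $P$. Nothing is lost, since a compact manifold with boundary is a retract of its double.

### 2.1. Monopole maps

Let $H'=H'_{\mathbb C}\oplus H'_{\mathbb R}$ and $H=H_{\mathbb C}\oplus H_{\mathbb R}$ be sums of infinite rank Hilbert bundles over $P$. The circle acts by scalars on the complex summands and trivially on the real ones. A *Fredholm map* is a smooth equivariant bundle map $F=l+c:H'\to H$, where $l=l_{\mathbb C}\oplus l_{\mathbb R}$ is fibrewise linear Fredholm and $c$ takes bounded sets to precompact sets. Such a map is proper on closed bounded sets.

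**Definition 2.1.** A Fredholm map $\mu=l+c$ is a *monopole map* if $l_{\mathbb R}$ is injective, $c$ vanishes on $H'_{\mathbb R}$, and bounded sets have bounded preimages. Write $H^+=\operatorname{coker}l_{\mathbb R}$, and let $D=\operatorname{ind}l_{\mathbb C}$ have rank $d$. A *chamber* is a homotopy class of sections $\phi$ of $H_{\mathbb R}$ avoiding $\operatorname{im}l_{\mathbb R}$, or equivalently of unit sections of $H^+$.

**Example 2.2.** Give a spin$^c$ family over $P$ fibrewise metrics and spin$^c$ connections $A$, and fix $k\ge4$. Let $H'$ consist of pairs $(\psi,a)$ of class $L^2_k$, where $\psi$ is a positive spinor and $a$ is a real 1-form that is $L^2$-orthogonal to $\ker d$. Let $H$ consist of negative spinors and self-dual 2-forms of class $L^2_{k-1}$. Set
$$\mu(\psi,a)=\big(D_A\psi+ia\cdot\psi,\ d^+a-\sigma(\psi)\big),\qquad\text{where}\quad \langle\omega,\sigma(\psi)\rangle=\langle i\omega\cdot\psi,\psi\rangle .$$
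Thus $|\sigma(\psi)|$ is a fixed positive multiple of $|\psi|^2$. This is a monopole map by the usual a priori bounds [7, Proposition 3.1], [5, §2.1]. Writing the gauge condition as additional linear equations, as in [13], gives the same solutions and the same $H^+$ and $D$.

The monopole map of $E\to B$ is the case $P=\mathcal J$. One pulls $E$ back to $\mathcal J$ and twists its spin$^c$ structure by the Poincaré line bundle. This line bundle is trivialised along the given section, or along the neck in the case of a connected sum.

### 2.2. Moduli spaces

Let $F$ be a Fredholm map and $\Omega\subset H'$ an invariant open set. Call $(F,\Omega)$ *admissible* if $\Omega\cap F^{-1}(0)$ is compact and disjoint from $H'_{\mathbb R}$. A *homotopy* is an admissible pair over $P\times[0,1]$.

Suppose that $(F,\Omega)$ is admissible and that $F$ is transverse to the zero section on $\Omega$. Then $\mathcal M=(\Omega\cap F^{-1}(0))/S^1$ is a closed manifold. A class $\alpha\in H^*(P)[x]$ pulls back to $\mathcal M$, with $x$ becoming the Chern class of the circle bundle over $\mathcal M$. Define
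$$SW^{F,\Omega}(\alpha)=(\pi_{\mathcal M})_*\alpha\in H^*(P).$$
The fibrewise derivative of $F$ differs from $l$ by a compact operator, so $\pi_{\mathcal M}:\mathcal M\to P$ is oriented relative to $\det\operatorname{ind}l_{\mathbb R}$. We take wrong-way maps to be left linear, and orient the transverse zero set of a section so that it is dual to the pullback of the Thom class.

**Lemma 2.3** (cf. [8]). *The invariant $SW^{F,\Omega}$ extends uniquely to a homotopy invariant of all admissible pairs.*

*Proof.* Near a free orbit, a slice and a bump function extend any vector of $H$ to an equivariant bundle map with precompact image. Choose finitely many such maps $s_i$, supported in a closed bounded subset of $\Omega\setminus H'_{\mathbb R}$, that span the cokernel of $dF$ at every zero in $\Omega$. For small $y$, properness shows that the zeros of $F+\sum y_is_i$ in $\Omega$ form a compact set close to the original one. Sard's theorem then gives transversality for almost all small $y$. The same argument over $P\times[0,1]$, relative to the ends, turns a homotopy into a cobordism over $P$. The circle bundle and the relative orientation extend over this cobordism. ∎

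For a monopole map with a chamber, put $SW^{\mu,\phi}=SW^{\mu-\phi,H'}$. When $\phi$ is transverse to $\mu$, this is the definition in [5, 13]. By Lemma 2.3, the invariant of Example 2.2 does not depend on the metrics or on $A$.

### 2.3. The equivariant degree

Let $\mu$ be a monopole map, and let $\Delta\subset H'$ be a closed disc bundle whose interior contains $\mu^{-1}(0)$. By properness, $\|\mu\|\ge\delta>0$ on $\partial\Delta$. Since $c(\Delta)$ is precompact, there is a finite rank subbundle $W=V\oplus U\subset H_{\mathbb C}\oplus H_{\mathbb R}$, with orthogonal projection $p$, such that
$$W+\operatorname{im}l=H,\qquad \|(1-p)c\|<\delta\ \text{ on }\Delta. \tag{2.1}$$
Put $W'=l^{-1}(W)=V'\oplus U'$. After enlarging $W$, we may assume that $U'$ is oriented and of even rank. The map
$$f=p\mu:(\Delta\cap W',\,\partial\Delta\cap W')\to(W,\,W\setminus0)$$
is the finite dimensional approximation of $\mu$ [7, §2]. The degree is defined in terms of equivariant Thom classes by
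$$f^*\tau_W=\deg_{S^1}(\mu)\,\tau_{W'}. \tag{2.2}$$

On $U'$ we have $f=l_{\mathbb R}$. Restricting (2.2) there, as in [1], gives $\deg_{S^1}(\mu)\,e(V')=e(H^+)e(V)$. The equivariant Euler class $e(V')$ is invertible in $H^*(P)[x,x^{-1}]$, so
$$\deg_{S^1}(\mu)=e(H^+)\sum_{j\ge0}s_j(D)\,x^{-d-j}, \tag{2.3}$$
where $s(D)=c(D)^{-1}$. The terms with negative exponent vanish, because the left side is a polynomial. In particular, the degree depends only on $H^+$ and $D$, and it equals $1$ when $H^+=0$ and $d=0$.

## 3. Product formula

**Theorem 3.1.** *Let $\mu_1,\mu_2$ be monopole maps over $P$, and let $\phi_2$ be a chamber for $\mu_2$. Then for every $\alpha\in H^*(P)[x]$,*
$$SW^{\mu_1\times\mu_2,(0,\phi_2)}(\alpha)=SW^{\mu_2,\phi_2}\big(\alpha\deg_{S^1}(\mu_1)\big).$$

*Proof.* Choose $\Delta,W,W',p,f$ for $\mu_1=l_1+c_1$ as in Section 2.3, and let $\Omega=\operatorname{int}\Delta\times_PH_2'$. By (2.1), the linear path from $\mu_1$ to $l_1+pc_1$ has no zeros on $\partial\Delta$. Follow this path while perturbing $\mu_2-\phi_2$ to a transverse map $F_2$. This is a homotopy of admissible pairs, because the second component of a solution is never a fixed point. Write $\widetilde{\mathcal M}_2=F_2^{-1}(0)$ and $\mathcal M_2=\widetilde{\mathcal M}_2/S^1$.

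The equations for $(u_1,u_2)\in\Omega$ have become
$$F_2(u_2)=0,\qquad (1-p)l_1u_1=0,\qquad p\mu_1(u_1)=0.$$
The operator $(1-p)l_1$ maps onto $W^\perp$ with kernel $W'$. Hence the first two equations are transverse, and modulo $S^1$ they cut out the interior of the disc bundle
$$q:N=\big((\Delta\cap W')\times_P\widetilde{\mathcal M}_2\big)/S^1\longrightarrow\mathcal M_2 .$$
On $N$, the third equation is the section induced by $f$ of the vector bundle associated to $W$. This section does not vanish on $\partial N$. Perturb it in the interior to be transverse, and extend the perturbation to a bounded equivariant $W$-valued map. By Lemma 2.3, the resulting zero set $\mathcal M\subset N$ computes the left side of the formula.

On passing to the quotient by a free action, equivariant Thom classes become ordinary Thom classes. So (2.2) says that the Poincaré dual of $\mathcal M$ in $H^*(N,\partial N)$ is $\deg_{S^1}(\mu_1)\tau_N$, where $\tau_N$ is the Thom class of $q$. Since $q_*\tau_N=1$,
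$$(\pi_{\mathcal M})_*\alpha=(\pi_{\mathcal M_2})_*\,q_*\big(\alpha\deg_{S^1}(\mu_1)\,\tau_N\big)=(\pi_{\mathcal M_2})_*\big(\alpha\deg_{S^1}(\mu_1)\big).\qquad∎$$

## 4. Exchanging the necks

Let $E_1,E_2\to P$ be spin$^c$ families with connected sum data as in Theorem 1.1. Write $E_j=Y_j\cup K_j$, where $K_j$ is a disc bundle around the section and $Y_j$ is the closure of its complement. The data identify the boundaries of all four pieces, together with their spin$^c$ structures, with one $S^3$-bundle $\Sigma$.

Fix metrics on the pieces that are round cylinders near the boundaries and have positive scalar curvature on $K_j$. Fix spin$^c$ connections that agree near the boundaries, with fibrewise flat determinant there and on $K_j$. For a large integer $L$, insert necks $T=\Sigma\times[-L,L]$ to obtain
$$\begin{aligned}E_1&=Y_1\cup T\cup K_1,&\qquad E_2&=K_2\cup T\cup Y_2,\\ E&=Y_1\cup T\cup Y_2,& E_0&=K_2\cup T\cup K_1.\end{aligned}$$
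Thus $E$ is the connected sum and $E_0$ is an $S^4$-bundle. Let $\mu_1,\mu_2,\mu,\mu_0$ be their monopole maps over $P$. Extend the neck coordinate $t$ by $-L$ on the left pieces and by $L$ on the right pieces.

The bundles $H^+$ and $H_1^+\oplus H_2^+$ are maximal positive subbundles of the same bundle of second cohomology groups. The space of maximal positive subspaces is contractible, so this identifies their chambers and their orientation systems.

**Theorem 4.1.** *For every chamber $\phi$, we have $SW^{\mu_1\times\mu_2,\phi}=SW^{\mu_0\times\mu,(0,\phi)}$.*

### 4.1. The deformation

A form or spinor $u$ on $E_1\sqcup E_2$ restricts on the two necks to a pair $(u_1,u_2)$ on $T$. We measure it there by $|u|^2=|u_1|^2+|u_2|^2$, and do the same on $E\sqcup E_0$. All norms are taken on a single fibre, and $\|\cdot\|$ is the $L^2$ norm.

Fix a smooth function $\beta(t)$ equal to $0$ for $t\le-1$ and to $1$ for $t\ge1$. For $\theta\in[0,\pi/2]$, let $g_\theta$ rotate pairs through the angle $\theta\beta(t)$, a quarter turn being $(u_1,u_2)\mapsto(u_2,-u_1)$. On the necks put
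$$d_\theta=g_\theta^{-1}d\,g_\theta,\qquad\nabla_\theta=g_\theta^{-1}\nabla_Ag_\theta,\qquad D_\theta=g_\theta^{-1}D_Ag_\theta .$$
These are the usual operators where $|t|\ge1$, so they extend to $E_1\sqcup E_2$. They differ from the usual operators by terms that are bounded on every Sobolev space. Moreover $d_\theta^2=0$, and integration by parts holds because $g_\theta$ is orthogonal. Elliptic estimates and Hodge theory therefore apply unchanged. In particular, $\|d_\theta a\|^2=2\|d_\theta^+a\|^2$ for 1-forms $a$.

On each of $\{t<2\}$ and $\{t>-2\}$, the operator $d_\theta$ is conjugate to $d$. The overlap has $H^1=H^2=0$, and its closed 0-forms extend over $\{t<2\}$. By Mayer–Vietoris, the cohomology of $d_\theta$ in degrees 1 and 2 is that of the fibre of $Y_1\sqcup Y_2$. In degree 1, this shows that the spaces $(\ker d_\theta)^\perp$ form a Hilbert bundle over $P\times[0,\pi/2]$. In degree 2, every class has a representative supported in $Y_1\sqcup Y_2$, so the intersection form is independent of $\theta$. The harmonic self-dual forms thus give a path $H^+_\theta$ of maximal positive subbundles. Represent the chamber by a unit section $\phi$ of $H^+_0=H_1^+\oplus H_2^+$, and extend it as a unit section along this path.

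For a function $\rho$ with values in $[0,1]$, consider the equations
$$D_\theta\psi+i\rho\,a\cdot\psi=0,\qquad d_\theta^+a=\rho\,\sigma(\psi)+\phi,\qquad a\perp\ker d_\theta . \tag{4.1}$$
They define a Fredholm map. They have no solution with $\psi=0$, since $\phi\notin\operatorname{im}d_\theta^+$.

Choose a cutoff $\chi$ with $|d\chi|\le2/L$ that equals $1$ on $Y_1\sqcup Y_2$, falls to $0$ along the adjoining ends of the necks before reaching $|t|=2$, and vanishes elsewhere. Deform (4.1) in three stages.

1. On $E_1\sqcup E_2$, keep $\theta=0$ and move $\rho$ linearly from $1$ to $\chi$.
2. On $E_1\sqcup E_2$, keep $\rho=\chi$ and move $\theta$ from $0$ to $\pi/2$.
3. On $E\sqcup E_0$, use the unrotated operators and move $\rho$ linearly from $\chi$ to $1$.

To pass from stage 2 to stage 3, apply $g_{\pi/2}$ on the necks, $-1$ on $K_1$ and the identity on the other pieces. This takes fields on $E_1\sqcup E_2$ to fields on $E\sqcup E_0$, preserves pointwise norms, and intertwines the linear operators. On the support of $\chi$ it is the natural identification, with no change of sign, so it also matches the quadratic terms. It takes $\phi$ to a representative of $(0,\phi)$, which we keep fixed in stage 3.

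The deformation therefore joins the two sides of Theorem 4.1. It remains to choose $\Omega$ so that it is admissible.

### 4.2. Estimates

Cover each fibre by the sets $Q_j=\{|t-j|<1\}$ for integers $-L\le j\le L$. The two outer sets are the fixed pieces with collars attached. Each inner set is a pair of standard cylinders, on which $g_\theta$ conjugates $d_\theta$ to $d$. Local inequalities on the $Q_j$ consequently hold with uniform constants. In the next two lemmas, constants are independent of $L$, of the point of $P$ and of the deformation parameter.

**Lemma 4.2.** *Let $\nabla'=\nabla_\theta+ib$ for a real 1-form $b$, and let $a\perp\ker d_\theta$. Then*
$$\|\psi\|_{L^4}^2\le C\big(\|\nabla'\psi\|^2+\|\psi\|^2\big),\qquad \|a\|\le C\|d_\theta^+a\| .$$

*Proof.* For the first inequality, apply the Sobolev and Kato inequalities to $|\psi|$ on each $Q_j$, and use $\|\psi\|_{L^4}^2\le\sum_j\|\psi\|^2_{L^4(Q_j)}$.

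The second is a patching argument of the kind used by McGowan [10]. The exterior derivative has closed range on a compact manifold with boundary, so there are $d_\theta$-closed forms $z_j$ on $Q_j$ with $\|a-z_j\|_{Q_j}\le C\|d_\theta a\|_{Q_j}$. Since $H^1(S^3)=0$, we can write $z_{j+1}-z_j=d_\theta h_j$ on $Q_j\cap Q_{j+1}$. The Poincaré inequality lets us arrange that $\|h_j\|\le C\|z_{j+1}-z_j\|$ there.

Let $\lambda:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. The forms $z_j+d_\theta(\lambda(t-j)h_j)$ on $\{j<t<j+1\}$ join with $z_{\pm L}$ to give a global $d_\theta$-closed form $z$. Summing the squares of the local bounds gives $\|a-z\|\le C\|d_\theta a\|$. Since $a\perp z$, we conclude that $\|a\|\le\|a-z\|\le \sqrt2\,C\|d^+_\theta a\|$. ∎

**Lemma 4.3.** *There is a constant $C_0$ such that, for every solution of (4.1) during the deformation, $v=\|\psi\|^2_{L^4}$ satisfies*
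$$v\le C_0\big(1+\|d\rho\|_\infty\,v(1+v)\big).$$

*Proof.* Solutions are smooth by elliptic regularity. Put $\nabla'=\nabla_\theta+i\rho a$ and $\sigma=\sigma(\psi)$, and let $\mathcal R=\frac14\mathrm{scal}+\frac12F_A^+$. We have $d_\theta=d$ on the support of $\rho$, so
$$d^+(\rho a)=\rho^2\sigma+\rho\phi+(d\rho\wedge a)^+ .$$
The Weitzenböck formula now reads
$$\tfrac12d^*d|\psi|^2+|\nabla'\psi|^2+\langle\mathcal R\psi,\psi\rangle+|\rho\sigma|^2=-\langle\rho\phi+d\rho\wedge a,\ \sigma\rangle . \tag{4.2}$$
On $|t|\le1$, this identity is obtained by applying the formula to the two components of $g_\theta\psi$ and adding.

Outside $Y_1\sqcup Y_2$, the endomorphism $\mathcal R$ is uniformly positive. On $Y_1\sqcup Y_2$ it is bounded, the volume is fixed and $\rho=1$. By Cauchy–Schwarz,
$$\int\langle\mathcal R\psi,\psi\rangle\ge C^{-1}\|\psi\|^2-C\|\rho\sigma\| .$$
Lemma 4.2 and (4.1) give $\|a\|\le C(1+v)$. Integrating (4.2), and using $\|\phi\|=1$ and the first inequality of Lemma 4.2, we obtain
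$$C^{-1}v\le\big(C\|\rho\sigma\|-\|\rho\sigma\|^2\big)+C\|d\rho\|_\infty\,v(1+v).$$
The first bracket is at most $C^2/4$. ∎

*Proof of Theorem 4.1.* Put $R=2C_0$, fix $L>2R(1+R)$, and let $\Omega=\{v<R\}$. Since $|d\rho|\le2/L$, Lemma 4.3 shows that no solution has $v=R$. At the two ends of the deformation $d\rho=0$, so there all solutions lie in $\Omega$. By Lemma 2.3, it now suffices to show that the solutions with $v\le R$ form a compact set. From here on, constants may depend on $L$.

For these solutions, $w=|\psi|^2$ is bounded in $L^2$, so $a$ is bounded in $L^2_1\subset L^4$. On each $Q_j$, equation (4.2) gives $d^*dw\le C(1+|a|)w$. (On the outer sets we use the ordinary pointwise norm on each component.) For a cutoff $\zeta$ supported in $Q_j$, it follows that
$$\|d(\zeta w)\|^2=\int\zeta^2w\,d^*dw+\|w\,d\zeta\|^2\le C\,\big\|1+|a|\big\|_{L^4}\,\|w\|\,\|\zeta w\|_{L^4}+C\|w\|^2 .$$
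By the Sobolev inequality, $\|\zeta w\|_{L^4}^2\le C(1+\|\zeta w\|_{L^4})$. Hence $\psi$ is bounded in $L^8$.

Elliptic estimates for (4.1) now bound $a$ in $L^4_1\subset L^{24}$, then $\psi$ in $L^6_1$, and then $a$ in $L^6_1$. The space $L^6_r$ is an algebra for $r\ge1$, so induction bounds $(\psi,a)$ in every $L^6_r$. Rellich's theorem gives compactness. ∎

## 5. The connected sum formula

Theorem 1.1 is the case $\alpha=x^m$ of the following statement.

**Theorem 5.1.** *In the situation of Theorem 1.1, every $\alpha\in H^*(\mathcal J)[x]$ satisfies*
$$SW^{\mu,\phi}(\alpha)=SW^{\mu_2,\phi_2}\big(\alpha\deg_{S^1}(\mu_1)\big).$$

*Proof.* Pull all the families back to $P=\mathcal J$. The Poincaré bundles of $E_1$ and $E_2$ are fibrewise flat and are trivialised along the sections, hence over the disc bundles. They glue to the Poincaré bundle of $E$. The twisted spin$^c$ family defining $\mu$ is therefore the connected sum of those defining $\mu_1$ and $\mu_2$. Neither the invariants nor the degree depend on the metrics and connections, so we may choose these as in Section 4.

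The fibre of $E_0$ is $S^4$, which has $b^+=0$ and Dirac index $0$. Thus $\deg_{S^1}(\mu_0)=1$ by (2.3). Applying Theorem 3.1, then Theorem 4.1, then Theorem 3.1 again gives
$$SW^{\mu,\phi}(\alpha)=SW^{\mu_0\times\mu,(0,\phi)}(\alpha)=SW^{\mu_1\times\mu_2,(0,\phi_2)}(\alpha)=SW^{\mu_2,\phi_2}\big(\alpha\deg_{S^1}(\mu_1)\big).\qquad∎$$

Let $D_1$ be the Dirac index bundle of the first summand, and let $d_1$ be its rank. Substituting (2.3) gives the explicit form
$$SW_m^{\mu,\phi}=e(H_1^+)\sum_{j=0}^{-d_1}s_j(D_1)\,SW^{\mu_2,\phi_2}_{m-d_1-j}.$$
Pushing forward along $\mathcal J\to B$ gives the corresponding identity in $H^*(B)$. When $d_1=0$, the formula is multiplication by $e(H_1^+)$, as in the gluing formula of [4]. When the first fibre is $\overline{\mathbb{CP}}{}^2$, it is a families blow-up formula as in [9].
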